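\documentclass[a4paper,aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ups}{u_{\text{ps}}}

\title{Gravitational lensing in a nonsingular spacetime beyond the strong deflection limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lensing in the Hayward spacetime is studied without a weak or strong deflection approximation. We prove that, as long as a photon sphere exists, increasing the nonsingularity parameter $q$ moves every image outside the critical curve inward, makes it brighter, and increases its radial separation from the other such images and from the critical curve. The maximum of the angular separation found earlier at $q/2M=0.4659$ is therefore an artifact of the logarithmic approximation. We also find the exact number of images for every $q$. When there is no photon sphere, the deflection angle has exactly one maximum, and the two relativistic Einstein rings of order $n$ merge at a unique value $q_n$, which approaches the critical value as $n^{-4}$. The result on the shape of the deflection angle holds for a two-parameter family of de Sitter cores that includes the Bardeen, Dymnikova and noncommutative-inspired metrics.
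\end{abstract}

\maketitle

\section{Introduction}

Under classical energy conditions, gravitational collapse ends in a singularity \cite{Penrose}. Since the classical theory is expected to fail there, many models replace the singularity by a de Sitter core. Examples are the metrics of Bardeen \cite{Bardeen}, Dymnikova \cite{Dymnikova}, Nicolini, Smailagic and Spallucci \cite{Nicolini}, and Hayward \cite{Hayward}. All four belong to the families generated by cored Zhao and Einasto density profiles \cite{Kar,Konoplya}. As the core grows at fixed mass, first the horizon and then the photon sphere disappears.

Such a core can be probed by the relativistic images, which are formed by light that winds around the lens \cite{Darwin,Virbhadra}. They are usually computed from Bozza's logarithmic approximation to the deflection angle \cite{Bozza}. Wei, Liu and Fu \cite{Wei} applied it to the Hayward metric. Evaluating the coefficients numerically, they concluded that a horizonless lens with a photon sphere gives a smaller angular position, a smaller relative magnification and a larger angular separation $s$ than a black hole. However, the coefficients diverge at the value $q_c$ where the photon sphere disappears, and their $s$ turns over at $q/2M=0.4659$. They did not treat lensing for $q>q_c$.

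Later work supplied other asymptotic formulas. Chiba and Kimura \cite{Chiba} found a power-law divergence at $q=q_c$, and saw numerically that rings survive for slightly larger $q$. Degenerate photon spheres were then analyzed in general \cite{Tsukamoto,Igata,LiuZhaoWu}, as were images inside a photon sphere \cite{Shaikh}. Each of these expansions is made at fixed $q$ for large winding number, so it does not control how an image of given order changes with $q$. Recent studies of the Hayward observables still use the logarithmic approximation \cite{LiuLiao,Kanai}. As for the number of images, general theorems give infinitely many when there is a photon sphere \cite{Hasse}. An exact count needs the monotonicity of the deflection angle, which can fail and has to be checked for each metric \cite{Tsupko}.

In this paper we work with the exact deflection angle $\alpha$ and impact parameter $b$. Our main result is that, in the Hayward spacetime with $0\le q\le q_c$, the displacement rate $-\partial b^3/\partial(q^2)$ of an image outside the critical curve is positive and strictly increases with $\alpha$. This fixes the dependence on $q$ of the position, separation and magnification of all these images. We also determine the shape of $\alpha(b)$, and hence the number of images, for the whole family of cores above. That part adapts the time-map methods of Smoller and Wasserman \cite{Smoller} and of Korman, Li and Ouyang \cite{Korman} for nonlinear boundary value problems. To our knowledge, neither lensing result has been proved before.

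Section \ref{geodesic} collects the properties of the null geodesics that we need. Section \ref{lensing} counts the images. Section \ref{observables} treats the dependence of the observables on $q$, and Sec.~\ref{summary} is a summary.

\section{Null geodesics and photon sphere}
\label{geodesic}

Consider the metric
\begin{equation}
 ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
 f=1-\frac{2\M(r)}{r},\qquad \M(r)=4\pi\int_0^r\varepsilon\, r'^2dr',
\end{equation}
with total mass $M=\M(\infty)>0$ and density
\begin{equation}
 \varepsilon=\varepsilon_0\big[1+(r/\ell)^\lambda\big]^{-\beta/\lambda}\quad(\beta>3)
 \qquad\text{or}\qquad
 \varepsilon=\varepsilon_0\,e^{-(r/\ell)^\lambda},
 \label{family}
\end{equation}
where $\lambda>0$. The first profile gives the Hayward metric for $(\lambda,\beta)=(3,6)$ and the Bardeen metric for $(2,5)$. The second gives the Dymnikova metric for $\lambda=3$ and the noncommutative-inspired metric for $\lambda=2$. Light is assumed to follow the null geodesics of this metric.

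With $u=1/r$ and $E=1/b^2$, the orbit equation is
\begin{equation}
 \Big(\frac{du}{d\phi}\Big)^2=E-V(u),\qquad V=u^2f .
\end{equation}
Denoting $d/du$ by a prime, we introduce
\begin{equation}
 P=\frac{V'}{2u}=f-\frac{rf_r}{2},\qquad \Theta=2V-uV'=\frac{f_r}{r}.
\end{equation}
Circular photon orbits are zeros of $P$, and $P\to1$ both as $u\to0$ and as $u\to\infty$. Differentiation gives
\begin{equation}
 \Theta'=-2u^2P',\qquad \Theta''=-uV''',\qquad V'''=-r^4f_{rrr}.
 \label{derivs}
\end{equation}

We need the signs of $\Theta$ and $V'''$. Put $\delta=r\,d/dr$, $\nu=\delta\M=4\pi r^3\varepsilon$ and $\gamma=-\delta\ln\varepsilon$. For the profiles (\ref{family}),
\begin{equation}
 \delta\nu=(3-\gamma)\nu,\qquad \delta\gamma=j\gamma,\qquad j=\lambda-\kappa\gamma>0,
\end{equation}
with $\kappa=\lambda/\beta$ and $\kappa=0$, respectively. In terms of $H=\M/\nu$,
\begin{equation}
 \Theta=\frac{2\nu}{r^3}(H-1),\qquad
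 \delta\Theta=\frac{2\nu}{r^3}(1+\gamma-3H),\qquad
 G\equiv-\frac{V'''}{2}=6\M-(2+\gamma^2-j\gamma)\nu .
 \label{ThetaG}
\end{equation}
We can write
\[
 H=\int_0^\infty\exp\Big[-3t+\int_0^t\gamma(re^{-t'})\,dt'\Big]dt .
\]
Since $\gamma$ increases with $r$, the function $H$ increases from $1/3$ to $\infty$. So $H=1$ at a single radius $r_s$. Since $j$ does not increase with $r$, we have $\gamma(re^{-t})\le\gamma(r)e^{-j(r)t}$. Expanding the exponential then gives
\begin{equation}
 3H\le1+\sum_{i\ge1}\frac{\gamma^i}{(3+j)(3+2j)\cdots(3+ij)} .
 \label{Hbound}
\end{equation}

This bound has two consequences. First, if $\gamma\le2$ it gives $3H<3/(3-\gamma)\le1+\gamma$. If $\gamma>2$ and $r\le r_s$, then again $3H\le3<1+\gamma$. Hence $\delta\Theta>0$ for $r\le r_s$.

Second, if $\gamma\le j+2$, comparison with a geometric series gives
\[
 3H\le1+\frac{(j+2)(2j+3)}{(j+1)(j+3)}<3 .
\]
Therefore $\gamma>j+2$ at $r_s$, and $G(r_s)=\nu[4-\gamma(\gamma-j)]<0$. On the other hand,
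\[
 \delta G=\nu\gamma\big[\gamma^2-3(j+1)\gamma+(j+1)(j+2)-\kappa j\gamma\big].
\]
The bracket is a quadratic polynomial in $\gamma$ that is positive at $\gamma=0$. As $G(0)=0$, $G(r_s)<0$ and $G(\infty)=6M$, the function $G$ must rise, fall and rise again. It has exactly two positive zeros, with $r_s$ between them.

With $u_s=1/r_s$, we have shown the following.
\begin{itemize}
\item[(A)] $\Theta>0$ on $(0,u_s)$, $\Theta(u_s)=0$, and $\Theta'<0$ on $[u_s,\infty)$.
\item[(B)] There is $u_1<u_s$ such that $V'''<0$ on $(0,u_1)$ and $V'''>0$ on $(u_1,u_s]$.
\end{itemize}
By Eq.~(\ref{derivs}), $\Theta'$ starts from zero, increases up to $u_1$, and decreases up to $u_s$. So it changes sign exactly once, at a point $u_*\in(u_1,u_s)$. Thus $P$ has a single minimum, $\Delta=P(u_*)$. If $\Delta\le0$, the first zero $\ups\le u_*$ of $P$ is the photon sphere, and $b_c=V(\ups)^{-1/2}$ is the radius of the critical curve.

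For the Hayward metric we use units $2M=1$ and write $k=q^2$. Then
\begin{equation}
 f=1-\frac{u}{1+ku^3},\qquad P=1-\frac{3u}{2(1+ku^3)^2},\qquad
 ku_*^3=\frac15,\qquad ku_s^3=\frac12,\qquad \Delta=1-\Big(\frac{q_c}{q}\Big)^{2/3},
 \label{hayward}
\end{equation}
where $q_c=25\sqrt{30}/288\approx0.4755$. A horizon exists for $q\le q_h=2\sqrt3/9$. We group the five cases of Ref.~\cite{Wei} into three, giving the Hayward range in parentheses.

\medskip
\noindent\textbf{Case 1}: black hole ($q\le q_h$). Only rays with $b>b_c$ return to the observer's asymptotic region.

\medskip
\noindent\textbf{Case 2}: weakly or marginally nonsingular spacetime ($q_h<q\le q_c$). There is no horizon, and $\Delta\le0$. All rays with $b\ne b_c$ return.

\medskip
\noindent\textbf{Case 3}: strongly nonsingular spacetime ($q>q_c$). Here $\Delta>0$, and all rays return.

\section{Lensing in nonsingular spacetime}
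\label{lensing}

\subsection{Deflection angle and lens geometry}

A returning ray with $b>0$ turns at the first root $u_0$ of $V=E$, where $V'(u_0)>0$. Its deflection angle is
\begin{equation}
 \alpha=I-\pi,\qquad I=2\int_0^{u_0}\frac{du}{p},\qquad p=\sqrt{E-V(u)} .
 \label{angle}
\end{equation}

We take the limit in which the source and the observer are infinitely far from the lens. Let $\psi\in(0,\pi)$ be the angle at the lens between the source and the optical axis behind the lens. Apart from the undeflected direct image, the images are the solutions of
\begin{equation}
 \alpha(b)=2\pi n\pm\psi
 \label{lenseq}
\end{equation}
with integer $n$. Their angular positions and absolute magnifications are \cite{Mancini}
\begin{equation}
 \theta=\frac{b}{D_{\text{OL}}},\qquad
 \mu\propto\frac{1}{\sin\psi}\Big|\frac{\partial b^2}{\partial\alpha}\Big| .
 \label{mu}
\end{equation}
Here $D_{\text{OL}}$ is the observer-lens distance, and the factor omitted in $\mu$ depends only on the distances. For $\psi=0$, the solutions with $n\ge1$ are the relativistic Einstein rings of order $n$.

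The limiting values of $\alpha$ follow from $p^2=2\int_u^{u_0}tP(t)\,dt$. This shows that $p^2/(u_0^2-u^2)$ is a weighted mean of $P$. The mean tends to $1$, uniformly in $u$, when $u_0\to0$ or $u_0\to\infty$. Hence $\alpha\to0$ as $b\to\infty$, and also as $b\to0$ if there is no horizon. In Case 3 the mean exceeds $\Delta$, so that
\begin{equation}
 \alpha<\pi(\Delta^{-1/2}-1).
 \label{upper}
\end{equation}
If there is a photon sphere, $V(\ups)-V$ has a zero of order at least two. Fatou's lemma then gives $\alpha\to\infty$ for returning rays as $b\to b_c$.

\subsection{Number of images}

Substituting $u=u_0z$ in Eq.~(\ref{angle}) and differentiating gives the standard time-map formula \cite{Smoller}
\begin{equation}
 u_0\frac{dI}{du_0}=\int_0^{u_0}\frac{\Theta(u_0)-\Theta(u)}{p^3}\,du .
\end{equation}
Since $\Theta$ increases up to $u_*$, we have $dI/dE>0$ for $u_0\le u_*$. By (A), $dI/dE<0$ for $u_0\ge u_s$. Any stationary point of $I$ therefore has
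\begin{equation}
 u_1<u_*<u_0<u_s .
 \label{window}
\end{equation}

We now show that every stationary point is a nondegenerate maximum. The argument is an integral version of the one used in Ref.~\cite{Korman} to find the direction of a fold. Define
\[
 T(u,E)=\int_u^{u_0}\frac{d\tilde u}{p(\tilde u)},\qquad \chi=\partial_ET .
\]
Then $dI/dE=2\chi(0)$, $\chi'=1/(2p^3)$ and $(\partial_E\chi)'=-3/(4p^5)$. For a constant $c$, let $C=\chi^3-c^2\chi$ and
\begin{equation}
 J=\partial_E\chi+\Big(p^2V''+\frac{V'^2}{2}\Big)C-\frac{V'}{2p}\,C_\chi+\frac{C_{\chi\chi}}{4p^2}.
\end{equation}
Using $p'=-V'/(2p)$ and $C_{\chi\chi\chi}=6$, one finds that all terms of $J'$ cancel except one:
\begin{equation}
 J'=p^2V'''\,C .
 \label{Jprime}
\end{equation}

Near the turning point, $T=2\int_0^pU_V(E-t^2)\,dt$, where $U(V)$ is the analytic local inverse of $V(u)$. At fixed $u$, the derivative $\partial_E$ acts on a function of $(p,E)$ as $(2p)^{-1}\partial_p+\partial_E$. So $\chi$, $\partial_E\chi$ and $J$ are odd Laurent series in $p$, with $\chi=O(1/p)$. By Eq.~(\ref{Jprime}), $dJ/dp$ is bounded. Hence $J$ has no negative powers and vanishes at $u_0$.

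At a stationary point of $I$ we have $\chi(0)=0$. Since also $V'(0)=0$, it follows that $J(0)=\partial_E\chi(0)$. Integrating Eq.~(\ref{Jprime}), we obtain, for every $c$,
\begin{equation}
 \frac{d^2I}{dE^2}=-2\int_0^{u_0}p^2\,V'''\,\chi\,(\chi^2-c^2)\,du .
\end{equation}
The function $\chi$ is positive and increasing on $(0,u_0)$. Choose $c=\chi(u_1)$. By (B) and Eq.~(\ref{window}), $V'''$ and $\chi^2-c^2$ then have the same sign everywhere, so $d^2I/dE^2<0$.

In particular, $I$ has no local minimum. This excludes two maxima in Case 3. It also excludes any maximum with $b<b_c$ in Case 2, because a minimum would lie between it and the divergence at $b_c$. Rays with $b>b_c$ have $u_0<u_*$, so $dI/dE>0$ for them. We arrive at the following conclusion.

\medskip
\noindent\textbf{Result 1.} \emph{For every metric in the family (\ref{family}):}
\begin{itemize}
\item[(i)] \emph{In Cases 1 and 2, $\alpha$ decreases from $\infty$ to $0$ on $b>b_c$, with $d\alpha/db<0$.}
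\item[(ii)] \emph{In Case 2, $\alpha$ increases from $0$ to $\infty$ on $0<b<b_c$, with $d\alpha/db>0$.}
\item[(iii)] \emph{In Case 3, $\alpha$ vanishes at both ends of $0<b<\infty$. It has exactly one stationary point, a nondegenerate maximum $\alpha_{\max}$.}
\end{itemize}
\emph{Thus each positive value of $2\pi n\pm\psi$ gives exactly one image in Case 1 and exactly two in Case 2. In Case 3 it gives two, one or none, according as it is less than, equal to or greater than $\alpha_{\max}$.}

\subsection{Relativistic images without a photon sphere}

From now on we consider the Hayward metric. In Case 3, put $z=u/u_*$. Then
\begin{equation}
 I=2\int_0^{z_0}\Big[2\int_z^{z_0}tP(t)\,dt\Big]^{-1/2}dz,\qquad
 P(z)=1-(1-\Delta)\frac{36z}{(5+z^3)^2}.
 \label{scaled}
\end{equation}
At fixed $z_0$, $I$ strictly decreases with $\Delta$. By Eq.~(\ref{window}), its maximum lies in $1<z_0<(5/2)^{1/3}$. So $\alpha_{\max}$ is continuous and strictly decreasing in $q$. By Eq.~(\ref{upper}), it tends to zero as $q\to\infty$.

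To treat $\Delta\to0$, note that $P=\Delta+(1-\Delta)[\frac54(z-1)^2+O(|z-1|^3)]$. Set
\[
 \sigma=\sqrt{12\Delta/5},\qquad z_0=1+\sigma\eta,\qquad z=z_0-\sigma y .
\]
If $tP(t)$ is replaced by $\Delta+\frac54(t-1)^2$, the inner integral in Eq.~(\ref{scaled}) becomes
$\sigma\Delta\,y(y^2-3\eta y+3\eta^2+1)$. The ratio of the true inner integral to this one tends to $1$ for bounded $\eta$ and $y$.

This ratio also has a positive lower bound, uniformly for small $\Delta$, $\frac12\le z_0\le2$ and $0\le z<z_0$. For $z\ge\frac14$ this holds because the two integrands are comparable. For $z<\frac14$, both integrals lie between positive constants.

Since $y^2-3\eta y+3\eta^2\ge y^2/4$, dominated convergence gives, locally uniformly in $\eta$,
\begin{equation}
 \Big(\frac{5\Delta}{48}\Big)^{1/4}I\;\to\;
 F(\eta)=\int_0^\infty\frac{dy}{\sqrt{y(y^2-3\eta y+3\eta^2+1)}}
 =\frac{2}{(1+3\eta^2)^{1/4}}K\Big(\frac12+\frac{3\eta}{4\sqrt{1+3\eta^2}}\Big).
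\end{equation}
Here $K(m)$ is the complete elliptic integral with parameter $m$. The lower bound above also shows that the left side is at most a constant times $F(\eta)$, which vanishes as $|\eta|\to\infty$. So its maximum converges to $F_*=\max F$. Tables of $K$ give $F_*\approx3.91$, attained near $m=0.71$. Combining this with $\Delta\sim\frac23(q/q_c-1)$, Eq.~(\ref{upper}) and Result 1, we obtain the following.

\medskip
\noindent\textbf{Result 2.} \emph{For $q>q_c$, $\alpha_{\max}$ decreases strictly from $\infty$ to $0$, and}
\begin{equation}
 \alpha_{\max}\sim F_*\Big(\frac{72}{5}\Big)^{1/4}\Big(\frac{q}{q_c}-1\Big)^{-1/4}\qquad(q\to q_c).
\end{equation}
\emph{For each $n\ge1$ there is a unique $q_n$ at which the two rings of order $n$ merge and disappear. There are exactly $2n$ relativistic Einstein rings for $q_{n+1}<q<q_n$, and none for $q>q_1$. The thresholds satisfy}
\begin{equation}
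 1<\frac{q_n}{q_c}<\Big[1-\frac{1}{(2n+1)^2}\Big]^{-3/2},\qquad
 \frac{q_n}{q_c}-1\sim\frac{9}{10}\Big(\frac{F_*}{\pi n}\Big)^4\quad(n\to\infty).
\end{equation}
In particular, $q_1<0.568$.

\section{Exact behavior of the observables}
\label{observables}

In this section $0\le q\le q_c$ and $b>b_c$. By Result 1, each $\alpha>0$ determines a unique $b(\alpha,q)$, which depends smoothly on $\alpha$ and $k=q^2$. The Schwarzschild value $q=0$ is included, since then $\Theta=u^3$ is increasing. We put $b(\infty,q)=b_c(q)$. By Eq.~(\ref{lenseq}), following an image of a fixed source means varying $k$ at fixed $\alpha$.

\subsection{Displacement of an image}

On $0<u<\ups$ we may use $w=\sqrt V$ as the variable. Define
\begin{equation}
 \D=w\frac{\partial}{\partial w},\qquad g=\frac{\partial u}{\partial w},\qquad
 W=\partial_kV\big|_u=\frac{u^6}{(1+ku^3)^2},\qquad
 \rho=\D g,\qquad Z=\frac{\D(Wg)}{\D g}.
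\end{equation}
We will see below that $\rho>0$. With $w_0=1/b$ and $w=w_0\sin\vartheta$, Eq.~(\ref{angle}) reads $I=2\int_0^{\pi/2}g\,d\vartheta$. Hence
\begin{equation}
 E\,\partial_EI=\int_0^{\pi/2}\rho\,d\vartheta .
 \label{IE}
\end{equation}

At fixed $w$ we have $\partial_ku=-Wg/(2w)$, so $\partial_kI=-\int_0^{\pi/2}\partial_w(Wg/w)\,d\vartheta$. Moreover,
\[
 \frac{d}{d\vartheta}\big(Wg\cot\vartheta\big)=E\,\partial_w\Big(\frac{Wg}{w}\Big)-\D(Wg),
\]
and $Wg\cot\vartheta$ vanishes at both endpoints. Thus $E\,\partial_kI=-\int_0^{\pi/2}\rho Z\,d\vartheta$. The displacement of an image is therefore a weighted average,
\begin{equation}
 R\equiv\frac{\partial E}{\partial k}\Big|_\alpha
 =\frac{\int_0^{\pi/2}\rho Z\,d\vartheta}{\int_0^{\pi/2}\rho\,d\vartheta}\equiv\langle Z\rangle .
\end{equation}
Differentiating at fixed $k$, and writing $L=\D\ln\rho$, we find
\begin{equation}
 w_0\frac{\partial R}{\partial w_0}=\langle\D Z\rangle+\langle ZL\rangle-\langle Z\rangle\langle L\rangle .
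 \label{cov}
\end{equation}
We will prove that $\D Z>5Z>0$ and that $L$ increases with $w$.

\subsection{Two inequalities outside the photon sphere}

Let a dot denote $u\,\partial/\partial u$, and put
\[
 x=\frac{6}{1+ku^3}-5,\qquad h=1-P,\qquad v=\frac{(5+x)(1-x)}{2}.
\]
On $0<u<\ups$ we have $0<x\le1$ and $0<P<1$. In these variables $k$ drops out:
\begin{equation}
 \dot h=hx,\qquad \dot x=-v,\qquad \dot v=(2+x)v,\qquad \dot W=(5+x)W .
\end{equation}
Define further
\begin{align}
 A&=1+x+4P,\nonumber\\
 Q&=xA-(1+x)P=x(1+x)+(3x-1)P,\\
 S&=-\dot Q=(1+2x+3P)v+(3x-1)hx .\nonumber
\end{align}
From Eq.~(\ref{hayward}) one obtains
\begin{gather}
 f=\frac{A}{5+x},\qquad 1-f=\frac{4h}{5+x},\qquad
 \frac{\dot f}{f}=-\frac{2h(1+x)}{A},\qquad
 \D=\frac fP\,u\frac{\partial}{\partial u},\\
 g=\frac{\sqrt f}{P},\qquad \frac{\dot g}{g}=\frac{hQ}{PA},\qquad
 \rho=\frac{\sqrt f\,(1-f)\,Q}{4P^3},\qquad
 Z=W\Big[1+\frac{(5+x)PA}{hQ}\Big].
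 \label{rhoZ}
\end{gather}

The existence of a photon sphere restricts the pair $(x,P)$. Indeed,
\[
 u\frac{\partial}{\partial u}\Big(x^2-\frac{2Pv}{h^2}\Big)=-\frac{2Pv}{h^2}\,(2-x-hx)\le0,
\]
and the differentiated quantity equals $x^2\ge0$ at $\ups$. Hence
\begin{equation}
 2Pv\le h^2x^2 .
 \label{key}
\end{equation}
Since $v\ge\frac32(1-x^2)$, this implies $3P\le(1+P+P^2)x^2$. With $\tau=P/x$, it follows that
\begin{equation}
 P\le x^2,\qquad \tau^2\le\frac{P(1+2P)}{3},\qquad Q\ge x(1+3P)>0 .
 \label{tau}
\end{equation}
In particular, $\rho>0$ and $Z>0$. We also have $S\ge0$. This is clear for $x\ge\frac13$, while for $x<\frac13$ we have $v>\frac53$ and $(3x-1)hx\ge-\frac1{12}$.

\medskip
\noindent\textbf{First inequality}: $\D Z>5Z$.

Write $Z=W+Y/g$, where $Y=g^2\dot W/\dot g=(5+x)^2f^{3/2}W/(hQ)$. Then $\dot Z=\dot Y/g$, and
\begin{equation}
 \D Z=\frac{A^2W}{hQ}\Big[4+x-\frac{3h(1+x)}{A}+\frac SQ\Big].
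\end{equation}
Using first $(5+x)P=A-(1+x)h$, and then $Q\le xA$ and $S\ge0$, we get
\begin{align}
 \frac{hQ}{AW}(\D Z-5Z)
 &=\frac{AS}{Q}-(1-x)A+2h(1+x)-\frac{5hQ}{A}\nonumber\\
 &\ge\frac Sx-(1-x)A+h(2-3x)\nonumber\\
 &=h+(1-x)\Big[\frac{5+x}{2x}(1+2x+3P)-A\Big]\ge h>0 .
 \label{first}
\end{align}
The last bracket is positive because $(5+x)/(2x)\ge3$.

\medskip
\noindent\textbf{Second inequality}: $\dot L>0$.

Differentiating $\ln\rho$ in Eq.~(\ref{rhoZ}) twice gives
\begin{align}
 (u\partial_u)^2\ln\rho&=\frac{3h(x^2-Pv)}{P^2}-\frac v2+\frac{hv}{A}
 -\frac{h(5+x)(1+x)^2}{2A^2}-\frac{\dot S}{Q}-\frac{S^2}{Q^2},
 \label{second}\\
 \dot S&=v\big[3x^2-2+(5+12x)P\big]+(3x-1)hx^2 .
\end{align}
To estimate the last two terms of Eq.~(\ref{second}), we use
\begin{equation}
 x(3x-1)(1+P)\le Q,\qquad 3x(1+2x+3P)\le5Q,\qquad 3x^2-2+(5+12x)P\le5Q .
\end{equation}
Each of these is linear in $P$, so it suffices to check $P=0$ and $P=x^2$. At $P=0$, the right side minus the left side is $2x(1-x)$, $x(2-x)$ and $2+5x+2x^2$, respectively. At $P=x^2$, it is
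\[
 x(1-x)(2-x+3x^2),\qquad 2x(1-3x+3x^2),\qquad 2+x(1-x)(5-3x).
\]
All six expressions are nonnegative on $[0,1]$. Therefore
\begin{equation}
 0\le\frac SQ\le\frac{5v}{3x}+\frac{h}{1+P},\qquad
 \frac{\dot S}{Q}\le5v+\frac{h}{1+P}.
\end{equation}

Now multiply Eq.~(\ref{second}) by $\tau^2/h$ and drop the nonnegative term $hv/A$. Equations (\ref{key}) and (\ref{tau}), together with $A\ge(1+x)(1+2P)$, bound the remaining terms:
\begin{align*}
 \frac{\tau^2}{h}\,\frac{3h(x^2-Pv)}{P^2}&\ge3-\frac32h^2,\\
 \frac{\tau^2}{h}\,\frac{h(5+x)(1+x)^2}{2A^2}&\le\frac{3\tau^2}{(1+2P)^2}\le P,\\
 \frac{\tau^2}{h}\Big(\frac v2+\frac{\dot S}{Q}\Big)
   &\le\frac{11}{4}hP+\frac{\tau^2}{1+P}\le\frac{11}{4}hP+\frac P2,\\
 \frac{\tau^2}{h}\,\frac{S^2}{Q^2}
   &\le h\Big(\frac{5h}{6}+\sqrt{\frac P3}\Big)^2\le\frac{25}{18}h^2+\frac23hP .
\end{align*}
Collecting them and using $h+P=1$, we obtain
\begin{equation}
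 \frac{\tau^2}{h}\,(u\partial_u)^2\ln\rho\ \ge\ \frac{h^2}{9}+\frac{13}{12}hP+\frac32P^2>0 .
\end{equation}
So $\dot\rho/\rho$ increases from its value $1$ at $u=0$. The factor $f/P$ also increases, since $P\le x^2$ gives
\[
 u\partial_u\ln\frac fP=\frac{h\,[x(1+x)-2P(1-x)]}{PA}>0 .
\]
Hence $L=(f/P)\,\dot\rho/\rho$ is positive and increasing.

\subsection{Positions, separations and magnifications}

Both $Z$ and $L$ increase with $\vartheta$, so $\langle ZL\rangle\ge\langle Z\rangle\langle L\rangle$ by Chebyshev's integral inequality. Equations (\ref{cov}) and (\ref{first}) now give $w_0\,\partial R/\partial w_0>5R>0$. Equivalently,
\begin{equation}
 \Gamma\equiv-\frac{\partial b^3}{\partial k}\Big|_\alpha=\frac32b^5R
 \qquad\text{satisfies}\qquad \Gamma>0,\quad \frac{\partial\Gamma}{\partial b}<0 .
 \label{Gamma}
\end{equation}

The range of $\Gamma$ follows from its two limits. As $w\to0$, we have $\rho\sim w$ and $Z\sim6w^5$. So $R\sim\frac{15\pi}{16}w_0^5$ and $\Gamma\to45\pi/32$ as $b\to\infty$. This agrees with the weak deflection series in Eq.~(19) of Ref.~\cite{Chiba}.

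As $b\to b_c$, the integral (\ref{IE}) increases, because $L>0$. It is unbounded, because $I\to\infty$. Since $\rho$ is bounded away from the photon sphere, the average concentrates there. At the photon sphere $P/Q\le\sqrt P\to0$, so $R\to W(\ups)=\frac23\ups^5$. Thus $\Gamma\to(b_c\ups)^5=f_{\text{ps}}^{-5/2}$, where $f_{\text{ps}}$ is the value of $f$ at the photon sphere.

For $0<a\le3$, Eq.~(\ref{Gamma}) shows that $-\partial_kb^a=\frac a3b^{a-3}\Gamma$ has a negative $b$-derivative, and hence a positive $\alpha$-derivative. So $b(\alpha)^a-b(\alpha')^a$ strictly increases with $k$ whenever $\alpha<\alpha'<\infty$. Letting $\alpha'\to\infty$ shows that $b(\alpha)^a-b_c^a$ is nondecreasing. Splitting this difference at an intermediate angle shows that it is strictly increasing. Finally, $a=2$ gives $\partial_k|\partial_\alpha b^2|=\partial_\alpha(-\partial_kb^2)>0$, which controls the magnification (\ref{mu}). We have proved our main result.

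\medskip
\noindent\textbf{Result 3.} \emph{In the Hayward spacetime with $2M=1$ and $0\le q\le q_c$, the rate $\Gamma=-\partial b^3/\partial(q^2)$ is a strictly increasing function of $\alpha$ on the branch $b>b_c$. It has the sharp bounds}
\begin{equation}
 \frac{45\pi}{32}<\Gamma<f_{\text{ps}}^{-5/2}.
 \label{bounds}
\end{equation}
\emph{As $q$ increases through the whole interval $[0,q_c]$, at fixed mass, source and observer, the images outside the critical curve behave as follows.}
\begin{itemize}
\item[(i)] \emph{The angular position of each image strictly decreases.}
\item[(ii)] \emph{The difference $b(\alpha,q)^a-b(\alpha',q)^a$ strictly increases for all $0<\alpha<\alpha'\le\infty$ and $0<a\le3$. In particular, the radial separation of any two images increases, and so does the separation of each image from the critical curve.}
\item[(iii)] \emph{The magnification of each image of an off-axis point source strictly increases.}
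\end{itemize}

The exponent $3$ in (ii) cannot be raised. For $a>3$, the rate $-\partial_kb^a$ diverges as $\alpha\to0$, so (ii) fails for small $\alpha$.

Let us apply this to the observables used for the Galactic center in Ref.~\cite{Wei}. The exact form of their angular separation is
\begin{equation}
 s=\theta_1-\theta_\infty=\frac{b(2\pi,q)-b_c(q)}{D_{\text{OL}}}.
\end{equation}
The logarithmic approximation gave it a maximum of $0.1235\,\mu$arcsec at $q/2M=0.4659$. By Result 3, the exact $s$ has no such maximum and keeps increasing up to $q_c$. Every weakly or marginally nonsingular spacetime therefore has a larger $s$ than every Hayward black hole of the same mass and distance. Its outer images are also closer to the axis and brighter, order by order.

Moreover, $s/\theta_\infty$ depends on neither the mass nor the distance, and it strictly increases with $q/2M$. Within the Hayward family with a photon sphere, this ratio determines $q/2M$ uniquely, and so it decides whether the lens has a horizon.

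\section{Summary}
\label{summary}

We have studied lensing by nonsingular spacetimes directly from the exact deflection integral.

First, we determined the shape of the deflection angle for all cores in the family (\ref{family}). It is monotonic on each side of the critical curve, and it has a single maximum when there is no photon sphere. This gives the exact number of images. In the strongly nonsingular Hayward spacetime, the relativistic rings disappear in pairs at values $q_n$ with $q_n/q_c-1\approx2.16\,n^{-4}$ for large $n$.

Second, for the Hayward spacetime with $q\le q_c$, we proved that all images outside the critical curve move inward, spread apart and brighten as $q$ grows. The trends in position and separation reported in Ref.~\cite{Wei} thus hold exactly, at every order, up to and including the marginal case. The turnover of the separation found there does not occur.

These results assume a distant source and observer. Result 3 is proved only for the Hayward metric and for images outside the critical curve. It controls each magnification separately, and we have not proved that the exact flux ratio $\mu_1/\sum_{n\ge2}\mu_n$ decreases with $q$, as its approximate value does in Ref.~\cite{Wei}.

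\end{document}
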